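\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\init}{{\sf init}}
\newcommand{\fin}{{\sf fin}}
\newcommand{\gram}{\operatorname{gram}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\SR}{\textsc{Symmetric Reachability}}
\newcommand{\ISR}{\textsc{Independent Set Reconfiguration}}
\newcommand{\DSR}{\textsc{Dominating Set Reconfiguration}}

\title{Fine-Grained Complexities of Independent and Dominating Set Reconfiguration: Token Jumping in Time $n^{k-1+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender, Groenland and Swennenhuis proved that independent set reconfiguration with $k$ tokens and no limit on the number of moves is XL-complete. We sharpen this theorem to the exact exponent of the running time for token jumping. For every $k\geq 5$, we give a randomized algorithm that runs in time $n^{k-1+o(1)}$, although there can be $\Theta(n^k)$ independent sets of size $k$. Conversely, $k$ tokens can simulate any symmetric computation with $s$ bits of memory on a graph with about $2^{s/(k-1)}$ vertices. It follows that the exponent $k-1$ can be lowered for some $k\geq5$ if and only if all such computations can be simulated in time $2^{(1-\delta)s}$ for some $\delta>0$, up to polynomial factors.

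In the same sense, the exponent is $k-1$ for sliding maximum independent sets, $k$ for partitioned token sliding, and between $k$ and $k+\frac{1}{4(k-1)}$ for sliding dominating sets. For sliding arbitrary independent sets, we only show that it lies between $k-1$ and $k$.
\end{abstract}

\section{Introduction}
This paper is about the time needed to reconfigure independent sets and dominating sets of a fixed size $k$ in a graph with $n$ vertices, when the sequence of moves may be arbitrarily long. These problems are complete for XL, the class of parameterized problems solvable in space $f(k)\log n$ \cite{BGS}. Informally, tokens are as powerful as memory. We determine the exchange rate between the two, and with it the exponent of $n$ in the running time.

\paragraph*{Independent Set Reconfiguration}
An instance of \ISR\ consists of a graph and two independent sets of size $k$. Tokens are placed on the first set and have to be brought to the second, one move at a time, while always occupying an independent set. There are two standard rules.
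\begin{itemize}
\item Token jumping (TJ): a move takes one token to any unoccupied vertex.
\item Token sliding (TS): a move takes one token along an edge to an unoccupied vertex.
\end{itemize}
Bodlaender, Groenland and Swennenhuis \cite{BGS} proved XL-completeness for both rules. See \cite{survey} for a survey of the parameterized complexity of these problems.

Less is known about the exponent. For token jumping, a graph search takes time $O(n^k)$. Bousquet, Durain, Pierron and Thomass\'e \cite{BDPT} gave a linear time algorithm for $k=2$ and asked whether quadratic time is possible for $k=3$. The closest earlier work is by Lampis \cite{Lampis}, and concerns the \emph{timed} problem, in which at most $\ell$ jumps are allowed. He gave an algorithm with running time $O(n^{k-3+\omega}\ell)$, where $\omega$ is the exponent of matrix multiplication. He also proved that time $n^{k-1-\varepsilon}\ell^{O(1)}$ is possible for some $k>3$ and $\varepsilon>0$ if and only if his Primal Pathwidth SETH fails. His algorithm does not help when $\ell$ is not given, since shortest sequences can have length $n^{2\lfloor k/3\rfloor-o(1)}$ \cite{BDPT}. To our knowledge, no exponent below $k$ was known in this case for any $k\geq3$.

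Our first result saves a factor $n^{1-o(1)}$, regardless of the length of the sequence.

\begin{theorem}\label{thm:algorithm}
For every fixed $k\geq5$, \textsc{TJ-}\ISR\ with $k$ tokens has a randomized algorithm with running time $n^{k-1+o(1)}$. For $k=3$ and $k=4$, the running times are $n^{9/4+o(1)}$ and $n^{25/8+o(1)}$.
\end{theorem}

These numbers use very recent bounds for rectangular matrix multiplication. With only Coppersmith's bound from 1997, we still obtain $n^{k-1+o(1)}$ for all $k\geq9$; see Section~\ref{sec:mm}.

Our second result is a matching version of the XL-hardness. In \SR, we are given a machine $M$ with $s$ bits of memory, all of whose transitions can be undone, and we ask whether two given configurations are connected. This is the machine problem from which the XL-hardness proof in \cite{BGS} starts, with memory counted in bits (Section~\ref{sec:machines}). A search through all configurations takes time $2^s|M|^{O(1)}$.

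\begin{theorem}\label{thm:simulation}
For every $k\geq2$, an instance of \SR\ can be transformed into an instance of \ISR\ with $k$ tokens and at most
\[
n_0=|M|\cdot 2^{s/(k-1)+O(k^2\sqrt s)}
\]
vertices that is equivalent to it under both rules. The vertex set is a union of $k$ cliques. The transformation takes time $n_0^2(|M|+k)^{O(1)}$ and space $O(\log n_0)$.
\end{theorem}

In particular, $\kappa+1$ tokens suffice for a work tape with $\kappa$ cells of logarithmically many bits (Corollary~\ref{cor:xl}). The reductions in \cite{BGS} use $4\kappa+4$ jumping tokens or $4\kappa+5$ sliding tokens for this.

We prove the optimality of Theorem~\ref{thm:algorithm} in the form of an unconditional equivalence, modelled on Lampis's equivalence for the timed problem. We do not rely on the (Strong) Exponential Time Hypothesis, of which a refutation has been announced \cite{ETH}. In the \emph{partitioned} variant of token sliding, introduced in \cite{BGS}, each token must stay within its own set of vertices.

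\begin{theorem}\label{thm:equivalences}
The following statements about randomized algorithms are equivalent.
\begin{enumerate}
\item For some $\delta>0$, \SR\ can be solved in time $2^{(1-\delta)s}|M|^{O(1)}$.
\item For some $k\geq4$ and $\varepsilon>0$, \textsc{TJ-}\ISR\ with $k$ tokens can be solved in time $O(n^{k-1-\varepsilon})$.
\item The same as 2, for \textsc{TS-}\ISR.
\item For some $k\geq3$ and $\varepsilon>0$, \textsc{Partitioned TS-}\ISR\ with $k$ tokens can be solved in time $O(n^{k-\varepsilon})$.
\item The same as 4, for \textsc{TS-}\DSR.
\item For some $\delta>0$ and all sufficiently large $k$, each of these four reconfiguration problems with $k$ tokens can be solved in time $O(n^{(1-\delta)k})$.
\end{enumerate}
\end{theorem}

Thus either the exponent of token jumping is exactly $k-1$ for every $k\geq5$, or every deterministic computation with $s$ bits of memory can be simulated in time $2^{(1-\delta)s}$, up to polynomial factors. The latter would, for example, give an exponential improvement over exhaustive search for the satisfiability of arbitrary Boolean formulas of polynomial size.

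For $k=3$ and $k=4$, our running times are those of the classical algorithms for finding a triangle or a $4$-clique \cite{IR,EG}, and reconfiguration is at least as hard as these problems (Lemma~\ref{lem:clique}). So a quadratic algorithm for three tokens, as asked for in \cite{BDPT}, would detect triangles in quadratic time.

\begin{table}[t]
\centering
\small
\begin{tabular}{l|l|l|l|l}
Problem & Tokens & Algorithm & Hardness & Sections\\
\hline
Independent sets, TJ & $k\geq5$ & $k-1$ & $k-1$ & \ref{sec:alg-is}, \ref{sec:hard-is}\\
Independent sets, TJ & $k=3,4$ & $9/4$, $25/8$ & $k$-\textsc{Clique} & \ref{sec:alg-is}, \ref{sec:hard-is}\\
Maximum independent sets, TS & $k\geq5$ & $k-1$ & $k-1$ & \ref{sec:alg-is}, \ref{sec:hard-is}\\
Independent sets, TS & $k\geq4$ & $k$ & $k-1$ & \ref{sec:alg-is}, \ref{sec:hard-is}\\
Independent sets, partitioned TS & $k\geq4$ & $k$ & $k$ & \ref{sec:alg-is}, \ref{sec:hard-ds}\\
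Dominating sets, TS & $k\geq3$ & $k+\frac1{4(k-1)}$ & $k$ & \ref{sec:alg-ds}, \ref{sec:hard-ds}\\
Dominating sets, TJ & $k\geq4$ & $k$ & $k$-\textsc{Dominating Set} & \ref{sec:alg-ds}, \ref{sec:hard-ds}
\end{tabular}
\caption{Exponents of $n$ for reconfiguration without a bound on the sequence length. A number in the column `Hardness' cannot be beaten unless the statements of Theorem~\ref{thm:equivalences} hold. A problem in that column reduces to the reconfiguration problem with the same $k$ and $O(n)$ vertices.}
\label{tab:results}
\end{table}

\paragraph*{Dominating set reconfiguration}
In \DSR, the tokens must occupy a dominating set at all times. This problem is XL-complete for both rules \cite{BGS}, and for token sliding even on graphs of bounded pathwidth \cite{tape}. A graph search takes time $O(n^{k+1})$ for token sliding. We lower the exponent to $k+\frac1{4(k-1)}$, close to the barrier $k$ of Theorem~\ref{thm:equivalences}. For token jumping, we observe that the exponent $k$ follows from the algorithm of Eisenbrand and Grandoni \cite{EG}, and that any improvement carries over to finding a dominating set of size $k$. Table~\ref{tab:results} collects our results.

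\paragraph*{Token jumping versus token sliding}
Jumping, sliding and their partitioned variants are equivalent under parameterized logspace reductions \cite{BGS}. They are not all equivalent at the level of exponents: unless the statements of Theorem~\ref{thm:equivalences} hold, partitioned sliding of independent sets is harder than jumping by a factor $n^{1-o(1)}$ for every $k\geq5$. We were not able to decide on which side ordinary sliding falls, except for maximum independent sets.

\paragraph*{Techniques}
Our algorithm combines the linear connectivity sketches of Ahn, Guha and McGregor \cite{AGM} (see also \cite{KKM}) with the idea from \cite{EG} of splitting a tuple of vertices over the two sides of a rectangular matrix product. The sketches do not depend on the components found so far, so that a single thin product yields them for all sets of $k-1$ tokens at once. Matrix multiplication was earlier applied to the components of the graphs $G-N[v]$ by Kratsch and Spinrad \cite{KS}.

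In our hardness proof, the $k$ tokens carry vectors with sum zero, and this is enforced through pairwise inner products. The device goes back to Behrend \cite{Behrend}, and was used for cliques by Abboud, Lewi and Williams \cite{ALW} and by Gowers and Janzer \cite{GJ}. Bousquet et al.\ \cite{BDPT} used Behrend's sets for three tokens, and pointed out the relevance of \cite{GJ} for more tokens.

\section{Preliminaries}\label{sec:preliminaries}
We use $[a,b]$ for $\{a,a+1,\dots,b\}$, and $\log$ for the binary logarithm. The closed neighborhood of a vertex set $S$ is $N[S]$, and $S+v$ stands for $S\cup\{v\}$. In running times, $k$ is a constant unless stated otherwise, and `time $n^{\tau+o(1)}$' means time $O(n^{\tau+\varepsilon})$ for every $\varepsilon>0$. Algorithms run on a word RAM, and randomized algorithms err with probability at most $1/3$.

\subsection{Reconfiguration problems}
\begin{verse}
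\textsc{TJ-}\ISR\\
{\bf Given:} Graph $G=(V,E)$ with $n$ vertices; independent sets $I_\init,I_\fin$ of size $k$.\\
{\bf Parameter:} $k$.\\
{\bf Question:} Is there a sequence of independent sets of size $k$ from $I_\init$ to $I_\fin$, in which each set arises from the previous one by replacing one vertex $u$ with another vertex $v$?
\end{verse}
The TS variant also requires $uv\in E$. In the partitioned TS variant, we are moreover given a partition of $V$ into $k$ \emph{token sets}, and every set in the sequence must have one vertex in each token set. The dominating set variants are obtained by replacing `independent' with `dominating'.

\subsection{Matrix multiplication}\label{sec:mm}
Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix with an $n^b\times n^c$ matrix over the rationals. It is symmetric in its arguments, and $\omega(a,1,b)\geq a+b$. Integer matrices of these shapes with entries of $O(\log n)$ bits can be multiplied in time $n^{\omega(a,b,c)+o(1)}$. The next theorem extends the bound $\omega\leq9/4$ of \cite{omega}.

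\begin{theorem}[Uzna\'nski \cite{Uznanski}; Amanov, van den Berg and Zuiddam {\cite[Theorem~1.2]{ABZ}}]
Let $a\geq b\geq c>0$. If $c(a+b)\leq ab$, then $\omega(a,b,c)=a+b$. Otherwise, $\omega(a,b,c)\leq(ab+bc+ca)^2/(4abc)$.
\end{theorem}

We use two special cases:
\begin{equation}\label{eq:mm}
\omega(a,1,b)=a+b\quad(a,b\geq2),\qquad\qquad \omega(m,1,1)\leq m+1+\frac1{4m}\quad(m\geq1).
\end{equation}
For $a,b\geq4$, the first identity already follows from Coppersmith's theorem that $\omega(1,\alpha,1)=2$ for $\alpha\leq0.294$ \cite{Coppersmith}, by cutting the larger matrix into blocks.

\subsection{Symmetric machines}\label{sec:machines}
A \emph{symmetric machine} $M$ consists of a finite set $Q$ of states, a number $s\geq1$ of memory bits, and a set $\mathcal T$ of transitions. Its size is $|M|=|Q|+|\mathcal T|+s$. A \emph{configuration} is a pair $(q,y)\in Q\times\{0,1\}^s$. A transition has the form
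\[
\tau=(p,(q,a),(q',a')),\qquad p\in[1,s],\quad q,q'\in Q,\quad q\neq q',\quad a,a'\in\{0,1\}.
\]
It joins $(q,y)$ and $(q',y')$ by an undirected edge whenever $y_p=a$, $y'_p=a'$, and $y$ and $y'$ agree in all other positions. The resulting graph on the configurations is denoted by $\Gamma(M)$.

\begin{verse}
\SR\\
{\bf Given:} A symmetric machine $M$ with $s$ bits; configurations $\gamma_\init,\gamma_\fin$.\\
{\bf Question:} Are $\gamma_\init$ and $\gamma_\fin$ in the same component of $\Gamma(M)$?
\end{verse}

When designing machines, we may also use \emph{block transitions}. These exchange a given content of several positions for another given content, and may have $q=q'$. A block transition is replaced by a path of transitions through new states, one transition for each position, followed by one that rereads the last position. A configuration with a new state has at most one neighbor in each direction along this path. So connectivity between the old configurations is unchanged.

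The problem \textsc{Accepting Log-Space Symmetric Turing Machine} asks whether a symmetric Turing machine with $\kappa$ cells over the alphabet $[1,N]$ accepts. It is XL-complete with parameter $\kappa$, and one may assume that there is a unique accepting configuration \cite{BGS}. If we put the head position in the state, write the cells in binary and use block transitions, it becomes an instance of \SR\ of polynomial size with $s=\kappa\lceil\log N\rceil$.

Deterministic computations are a special case \cite{LP}. If every configuration has at most one successor and the accepting configuration has none, then the machine accepts exactly when its initial and accepting configurations are connected in the underlying undirected graph.

\section{Algorithms for Sequences of Unbounded Length}\label{sec:algorithms}
In this section, we prove the upper bounds of Table~\ref{tab:results}. The graphs that we need to search are unions of many induced subgraphs of a single graph on $n$ vertices. We first show how to replace all of these subgraphs by spanning forests without listing their edges.

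\subsection{Spanning forests of many induced subgraphs}
By a spanning forest of a graph, we mean a subforest with the same components.

\begin{lemma}\label{lem:forests}
Let $a,b\geq1$ be fixed integers. Let $H$ be a graph with $n$ vertices, and let $\mathcal A$ and $\mathcal B$ be lists of at most $n^a$ and at most $n^{b-1}$ subsets of $V(H)$, respectively. In time $n^{\omega(a,1,b)+o(1)}$, we can compute a subforest of $H[A\cap B]$ for every $(A,B)\in\mathcal A\times\mathcal B$, such that with probability at least $1-1/n$ all of them are spanning forests.
\end{lemma}

\begin{proof}
Let $V(H)=[1,n]$. The \emph{code} of an edge $vw$ with $v<w$ is the positive integer $(v-1)n+w$, which determines the edge.

\subparagraph*{Sketches.}
For $F\subseteq E(H)$, we define an antisymmetric $n\times n$ matrix $D_F$. For each $vw\in F$ with $v<w$, the entry $D_F[v,w]$ is the code of $vw$ and $D_F[w,v]=-D_F[v,w]$. All other entries are zero. For $U\subseteq V(H)$, let
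\[
\sigma_F(U,v)=\sum_{w\in U}D_F[v,w].
\]
For every $C\subseteq U$, antisymmetry gives
\begin{equation}\label{eq:cut}
\sum_{v\in C}\sigma_F(U,v)=\sum_{v\in C}\ \sum_{w\in U\setminus C}D_F[v,w].
\end{equation}
So if exactly one edge of $F$ joins $C$ to $U\setminus C$, then the absolute value of \eqref{eq:cut} is the code of that edge.

Define matrices $P$ and $R$ by $P[A,w]=\mathbf 1_A(w)$ and $R[w,(B,v)]=\mathbf 1_B(w)D_F[v,w]$, for $A\in\mathcal A$, $B\in\mathcal B$ and $v,w\in V(H)$. Then
\[
(PR)[A,(B,v)]=\sigma_F(A\cap B,v).
\]
The dimensions of $P$ and $R$ are at most $n^a\times n$ and $n\times n^b$. Hence, for a given $F$, all these values can be computed in time $n^{\omega(a,1,b)+o(1)}$.

\subparagraph*{Merging trees.}
For each $U=A\cap B$, we maintain a forest on $U$, initially without edges. We run $\lceil\log n\rceil$ rounds of Bor\r{u}vka's algorithm on all these forests simultaneously. Let $t=\lceil8(a+b+2)\ln n\rceil$.

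In each round and for each $j\in[1,\lceil2\log n\rceil]$, we draw $t$ new independent samples $F\subseteq E(H)$, each containing every edge independently with probability $2^{-j}$. For each sample, each $U$ and each vertex set $C$ of a tree in the forest on $U$, we evaluate \eqref{eq:cut}. We check directly whether its absolute value is the code of an edge of $H$ between $C$ and $U\setminus C$, and record the edge if so. At the end of the round, we add the recorded edges one by one to their forests, skipping those that would close a cycle. This takes $O(\log^3n)$ matrix products in total, and $n^{a+b}\log^{O(1)}n$ further time.

\subparagraph*{Success probability.}
Condition on the forests at the start of a round. Consider a tree with vertex set $C$ such that $H$ has $m\geq1$ edges between $C$ and $U\setminus C$. Since $m\leq n^2/4$, the value $j=\lceil\log m\rceil+1$ is among those used. With $\pi=2^{-j}$, we have $1/4<m\pi\leq1/2$. A sample for this $j$ contains exactly one of the $m$ edges with probability
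\[
m\pi(1-\pi)^{m-1}\geq m\pi(1-m\pi)\geq1/8.
\]
So we fail to record an edge for $C$ with probability at most $e^{-t/8}\leq n^{-(a+b+2)}$. There are at most $n^{a+b}$ trees in each round, and at most $n$ rounds. With probability at least $1-1/n$, no failure occurs. In that case, each round at least halves the number of trees in every component of $H[U]$ that still has more than one tree. In the end, each component is a single tree.
\end{proof}

\subsection{Independent Set}\label{sec:alg-is}
By \eqref{eq:mm}, the following result implies Theorem~\ref{thm:algorithm}.

\begin{theorem}\label{thm:tj}
For every fixed $k\geq3$, \textsc{TJ-}\ISR\ has a randomized algorithm with running time $n^{\omega(a,1,b)+o(1)}$, where $a=\lfloor(k-1)/2\rfloor$ and $b=\lceil(k-1)/2\rceil$. When it answers yes, it also returns a valid reconfiguration sequence.
\end{theorem}

\begin{proof}
A \emph{face} is an independent set of size $k-1$. In the \emph{face graph}, two faces are adjacent if their union is an independent set of size $k$. Choose faces $S_\init\subset I_\init$ and $S_\fin\subset I_\fin$.

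We have a yes-instance if and only if $S_\init$ and $S_\fin$ are connected in the face graph. Indeed, the faces of one independent set are pairwise adjacent, and consecutive sets in a reconfiguration sequence share a face. Conversely, a path $S_\init=S_0,\dots,S_m=S_\fin$ gives the sequence
\[
I_\init,\ S_0\cup S_1,\ S_1\cup S_2,\ \dots,\ S_{m-1}\cup S_m,\ I_\fin.
\]
Here consecutive sets share a face, so they are equal or one jump apart.

Let $H$ be the complement of $G$. Two adjacent faces intersect in an independent set $T$ of size $k-2$. For such a set $T$, the sets $T+v$ and $T+w$ are adjacent faces exactly when $vw$ is an edge of $H[V\setminus N[T]]$. So the face graph keeps its components if, for every $T$, we retain only the edges of a spanning forest of $H[V\setminus N[T]]$.

Since $a+(b-1)=k-2$, we can write $T=T_1\cup T_2$ with $|T_1|=a$ and $|T_2|=b-1$. Then
\[
V\setminus N[T]=(V\setminus N[T_1])\cap(V\setminus N[T_2]).
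\]
We apply Lemma~\ref{lem:forests}, where $\mathcal A$ lists $V\setminus N[T_1]$ for all vertex sets $T_1$ of size $a$, and $\mathcal B$ lists $V\setminus N[T_2]$ for all vertex sets $T_2$ of size $b-1$. We keep one forest for each independent set $T$ of size $k-2$. This gives a subgraph of the face graph with $O(n^{k-1})$ vertices and edges, in which we search for a path from $S_\init$ to $S_\fin$. Any path that we find is valid. With probability at least $1-1/n$, we find a path if the face graph has one.
\end{proof}

If a token jumps from $u$ to a non-neighbor $v$, then adding $v$ to the old set gives a larger independent set. For maximum independent sets, every jump is therefore a slide, and we obtain the following.

\begin{corollary}
Theorem~\ref{thm:algorithm} also holds for token sliding if $I_\init$ and $I_\fin$ are maximum independent sets.
\end{corollary}

For token sliding in general, we fix $k-1$ tokens instead of $k-2$.

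\begin{theorem}
For every fixed $k\geq4$, \textsc{TS-}\ISR\ and its partitioned variant have randomized algorithms with running time $n^{k+o(1)}$.
\end{theorem}

\begin{proof}
Let $H$ be the graph on $V$ with those edges of $G$ along which a token may slide. These are all edges, or the edges inside the token sets. For a face $S$, the moves that keep the tokens on $S$ fixed correspond to the edges of $H[V\setminus N[S]]$. We split $S$ as in the previous proof, and apply Lemma~\ref{lem:forests} with $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$. By \eqref{eq:mm}, this takes time $n^{k+o(1)}$. It leaves $O(n^k)$ moves, which with probability at least $1-1/n$ connect the same pairs of independent sets as before. We finish with a graph search.
\end{proof}

\subsection{Dominating Set}\label{sec:alg-ds}
\begin{theorem}
\textsc{TJ-}\DSR\ can be solved in time $n^{k+o(1)}$ for every fixed $k\geq4$. \textsc{TS-}\DSR\ has a randomized algorithm with running time $n^{k+1/(4(k-1))+o(1)}$ for every fixed $k\geq2$.
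\end{theorem}

\begin{proof}
Let $a+b=k$. For sets $S_1$ of size $a$ and $S_2$ of size $b$, the number of vertices outside $N[S_1]\cup N[S_2]$ is the inner product of the characteristic vectors of $V\setminus N[S_1]$ and $V\setminus N[S_2]$. As in \cite{EG}, we can thus list all dominating sets of size $k$ in time $n^{\omega(a,1,b)+o(1)}$.

For token jumping, take $a=\lfloor k/2\rfloor$. We join each dominating set of size $k$ to its $k$ subsets of size $k-1$, and search the resulting graph of size $O(n^k)$.

For token sliding, take $a=k-1$ and $b=1$. For a set $S$ of size $k-1$, let $U_S$ consist of the vertices $v\notin S$ for which $S+v$ is dominating. The moves that keep $S$ fixed correspond to the edges of $G[U_S]$. We apply Lemma~\ref{lem:forests} to $G$, with $\mathcal A$ the list of all $U_S$ and $\mathcal B=\{V\}$, and search the $O(n^k)$ remaining moves. Both running times follow from \eqref{eq:mm}.
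\end{proof}

\section{XL-hardness with Few Tokens}\label{sec:hardness}
In this section, we let the tokens store the memory of a symmetric machine. A jumping token can forget its contents, so the other $k-1$ tokens should be able to restore them. A token that slides within its own token set needs no such protection. This is the reason for the two exponents $k-1$ and $k$.

\subsection{Independent Set}\label{sec:hard-is}
\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Let $(M,\gamma_\init,\gamma_\fin)$ be the given instance. Set $d=\lceil\sqrt{s/(k-1)}\rceil$ and $B=2^d$. We extend the memory to $(k-1)d^2$ bits. The new bits are zero in $\gamma_\init$ and $\gamma_\fin$, and no transition uses them.

\subparagraph*{Encoding the memory.}
We view the memory as a $(k-1)\times d$ matrix whose entries are numbers with $d$ bits. We append a $k$th row, equal to minus the sum of the other rows. The memory contents then correspond bijectively to the $k\times d$ matrices $X$ all of whose columns lie in
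\[
\mathcal C=\Big\{c\in\mathbb Z^k : c_1,\dots,c_{k-1}\in[0,B-1],\ \sum_{i=1}^kc_i=0\Big\}.
\]
From now on, we write configurations as $(q,X)$. The $i$th row $X_i$ of $X$ lies in $R_i$, where $R_i=[0,B-1]^d$ for $i<k$ and $R_k=[-(k-1)(B-1),0]^d$.

Let $\mathcal G$ be the set of symmetric integer $k\times k$ matrices $\Phi$ whose rows sum to zero and that satisfy $0\leq\Phi_{ij}<dB^2$ for all $i,j<k$. For every memory content $X$, the Gram matrix $XX\tr$ lies in $\mathcal G$.

\subparagraph*{Labels.}
A \emph{state label} is a pair $\rho=(q,\Phi)\in Q\times\mathcal G$, and we set $\gram(\rho)=\Phi$.

Let $\tau=(p,(q,a),(q',a'))$ be a transition, and let $h\in[1,d]$ be the index of the column that stores bit $p$. Let $c\in\mathcal C$ be a value of this column in which bit $p$ equals $a$. Let $c'\in\mathcal C$ arise from $c$ by setting that bit to $a'$ and updating the last entry. For each $\Psi\in\mathcal G$ such that $\Psi+cc\tr$ and $\Psi+c'(c')\tr$ lie in $\mathcal G$, we create a \emph{transition label} $\mu=(\tau,c,\Psi)$ with \emph{index} $h$ and $\gram(\mu)=\Psi$. It has two \emph{ends}:
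\[
(q,\Psi+cc\tr)\text{ with column }c,\qquad\text{and}\qquad(q',\Psi+c'(c')\tr)\text{ with column }c'.
\]
The ends are distinct state labels, because $q\neq q'$. Let $L$ be the bipartite graph that joins each transition label to its two ends.

\subparagraph*{Token gadgets.}
For $i\in[1,k]$, the set $V_i$ has a vertex $(i,\lambda,x)$ for every label $\lambda$ and every $x\in R_i$ such that
\begin{itemize}
\item $\langle x,x\rangle=\gram(\lambda)_{ii}$, and
\item $x_h=0$ if $\lambda$ is a transition label with index $h$.
\end{itemize}
Each $V_i$ is a clique. For $i\neq j$, the vertices $(i,\lambda,x)$ and $(j,\mu,z)$ are adjacent \emph{except} in the following cases:
\begin{enumerate}
\item[(a)] $\lambda=\mu$ and $\langle x,z\rangle=\gram(\mu)_{ij}$;
\item[(b)] $\mu$ is a transition label with index $h$, $\lambda$ is an end of $\mu$ with column $e$, $x_h=e_i$, and $\langle x,z\rangle=\gram(\mu)_{ij}$; or the same holds with the two vertices exchanged.
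\end{enumerate}
Let $G$ be the resulting graph. Every independent set of size $k$ has one vertex in each $V_i$. So every jump stays within some $V_i$ and is a slide.

\subparagraph*{Initial and final independent sets.}
For a configuration $\gamma=(q,X)$, let
\[
I(\gamma)=\{(i,(q,XX\tr),X_i):i\in[1,k]\}.
\]
This set is independent by (a). We take $I_\init=I(\gamma_\init)$ and $I_\fin=I(\gamma_\fin)$.

\begin{claim}\label{claim:complete}
If $\gamma$ and $\gamma'$ are adjacent in $\Gamma(M)$, then $I(\gamma)$ can be reconfigured to $I(\gamma')$.
\end{claim}
\begin{proof}
Let $\gamma=(q,X)$ and $\gamma'=(q',X')$ be joined by $\tau=(p,(q,a),(q',a'))$. The matrices $X$ and $X'$ agree outside the column $h$ that stores bit $p$. Let $c$ and $c'$ be their $h$th columns, and let $Y$ arise from either matrix by setting column $h$ to zero. Then
\[
XX\tr=YY\tr+cc\tr\qquad\text{and}\qquad X'(X')\tr=YY\tr+c'(c')\tr.
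\]
So $\mu=(\tau,c,YY\tr)$ is a transition label, whose ends are the labels used by $I(\gamma)$ and $I(\gamma')$. The set $J=\{(i,\mu,Y_i):i\in[1,k]\}$ is independent by (a). For $i\neq j$, we have $X_{ih}=c_i$ and $\langle X_i,Y_j\rangle=\langle Y_i,Y_j\rangle$. By (b), the $i$th vertex of $I(\gamma)$ is not adjacent to the $j$th vertex of $J$. We can therefore move the tokens one by one from $I(\gamma)$ to $J$, and in the same way from $J$ to $I(\gamma')$.
\end{proof}

For the other direction, let $I$ be any independent set of size $k$. Its labels are pairwise equal or adjacent in $L$. Since $L$ is bipartite, $I$ uses either one label, or a transition label together with one of its ends.

For a label $\lambda$ used by $I$, we define a $k\times d$ matrix $X^\lambda(I)$. Let $(i,\lambda',x)$ be the vertex of $I$ in $V_i$. The $i$th row of $X^\lambda(I)$ is
\begin{itemize}
\item $x$, if $\lambda'=\lambda$;
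\item $x$ with entry $h$ replaced by $0$, if $\lambda$ is a transition label with index $h$ and $\lambda'$ is one of its ends;
\item $x$ with entry $h$ replaced by $e_i$, if $\lambda'$ is a transition label with index $h$ and $\lambda$ is its end with column $e$.
\end{itemize}
This row lies in $R_i$, and it depends only on $\lambda$ and on the vertex of $I$ in $V_i$.

\begin{claim}\label{claim:zero}
For every label $\lambda$ used by $I$, the sum of the rows of $X^\lambda(I)$ is the zero vector.
\end{claim}
\begin{proof}
We first show that the Gram matrix of $X^\lambda(I)$ is $\gram(\lambda)$. If $I$ uses one label, this follows from (a) and the definition of the vertices.

Otherwise, $I$ uses a transition label $\mu$ with index $h$ and an end $\rho$ of $\mu$ with column $e$. Write $X=X^\rho(I)$ and $Y=X^\mu(I)$. Every vertex $(i,\rho,x)\in I$ is non-adjacent to a vertex with label $\mu$, so $x_h=e_i$ by (b). Thus column $h$ of $X$ is $e$, column $h$ of $Y$ is zero, and the other columns of $X$ and $Y$ agree. Since $\gram(\rho)=\gram(\mu)+ee\tr$, we obtain
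\[
XX\tr-\gram(\rho)=YY\tr-\gram(\mu).
\]
Consider the entry $(i,j)$, where $i=j$ is allowed. If the vertices of $I$ in $V_i$ and $V_j$ both have label $\rho$, then the left side is zero in this entry. If both have label $\mu$, then the right side is zero. If they are $(i,\rho,x)$ and $(j,\mu,z)$, then $z_h=0$ and (b) give $\langle Y_i,Y_j\rangle=\langle x,z\rangle=\gram(\mu)_{ij}$, so the right side is zero again. Hence both sides are the zero matrix.

The squared length of the sum of the rows of a matrix is the sum of all entries of its Gram matrix. For $\gram(\lambda)\in\mathcal G$, this sum is zero.
\end{proof}

\begin{claim}\label{claim:sound}
If $I(\gamma)$ can be reconfigured to $I(\gamma')$, then $\gamma$ and $\gamma'$ are connected in $\Gamma(M)$.
\end{claim}
\begin{proof}
By Claim~\ref{claim:zero}, each matrix $X^\lambda(I)$ is a memory content. We assign a component of $\Gamma(M)$ to the pair $(\lambda,X^\lambda(I))$ as follows. If $\lambda=(q,\Phi)$ is a state label, we take the component of the configuration $(q,X^\lambda(I))$. If $\lambda=(\tau,c,\Psi)$ is a transition label with index $h$, then each end of $\lambda$ gives a configuration: we take its state, and write its column into column $h$ of $X^\lambda(I)$. These two configurations are joined by $\tau$, and we take their component.

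If $I$ uses two labels, then the configuration for the state label is one of the two configurations for the transition label. So the component does not depend on the choice of $\lambda$, and we denote it by $C(I)$. Note that $C(I(\gamma))$ is the component of $\gamma$.

Let $I'$ arise from $I$ by moving the token in $V_i$. As $k\geq2$, some token does not move. Let $\lambda$ be its label. The matrices $X^\lambda(I)$ and $X^\lambda(I')$ agree in all rows other than row $i$. By Claim~\ref{claim:zero}, they agree in row $i$ as well. Hence $C(I)=C(I')$, and the claim follows.
\end{proof}

By Claims~\ref{claim:complete} and~\ref{claim:sound}, the two instances are equivalent.

\subparagraph*{Bounding the size.}
A matrix in $\mathcal G$ is determined by its entries $\Phi_{ij}$ with $i\leq j<k$. So $|\mathcal G|\leq(dB^2)^{k^2}$, and there are at most $|M|B^{k-1}|\mathcal G|$ labels. Since $|R_i|\leq(kB)^d$, the number of triples $(i,\lambda,x)$ is at most
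\[
k\cdot(kB)^d\cdot|M|B^{k-1}(dB^2)^{k^2}=|M|\cdot2^{d^2+O(k^2d)}.
\]
As $d\leq2\sqrt s$ and $d^2\leq s/(k-1)+3\sqrt s$, this gives the stated bound $n_0$. A triple can be written with $O(\log n_0)$ bits. Whether it is a vertex, and whether two vertices are adjacent, is decided by looking up transitions and doing arithmetic on these bits. Going through all pairs of triples gives the stated bounds on time and space.
\end{proof}

Recall that a pl-reduction is a parameterized reduction that can be computed in space $O(g(\kappa)+\log m)$, where $\kappa$ is the parameter, $m$ is the input size and $g$ is computable. We recover the XL-hardness of \cite{BGS} with fewer tokens.

\begin{corollary}\label{cor:xl}
For both rules, there is a pl-reduction from \textsc{Accepting Log-Space Symmetric Turing Machine} with $\kappa$ cells to \ISR\ with $\kappa+1$ tokens.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:simulation} with $s=\kappa\lceil\log N\rceil$ and $k=\kappa+1$. Since $k^2\sqrt s\leq k^5+\lceil\log N\rceil$, we have $\log n_0=O(k^5+\log N+\log|M|)$.
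\end{proof}

For $k\in\{3,4\}$, the exponents in Theorem~\ref{thm:tj} are $\omega(1,1,1)$ and $\omega(1,1,2)$. The next lemma shows that improving them requires improving the clique algorithms of \cite{IR,EG}. It is a version of the known W[1]-hardness \cite{Ito} that uses no additional token.

\begin{lemma}\label{lem:clique}
For fixed $k\geq2$, deciding whether a graph $F$ on $n$ vertices has a $k$-clique reduces in time $O(n^2)$ to \ISR\ with $k$ tokens and $k(n+2)$ vertices, for both rules.
\end{lemma}
\begin{proof}
For $i\in[1,k]$, let $V_i=X_i\cup\{a_i,b_i\}$, where $X_i$ is a copy of $V(F)$. All pairs of vertices are adjacent, except for the following pairs with $i\neq j$:
\begin{itemize}
\item the copy of $u$ in $X_i$ and the copy of $v$ in $X_j$, if $uv\in E(F)$;
\item $a_i$ and $a_j$; also $a_i$ and any vertex of $X_j$, if $j\neq k$;
\item $b_i$ and $b_j$; also $b_i$ and any vertex of $X_j$, if $j\neq1$.
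\end{itemize}
Let $I_\init=\{a_1,\dots,a_k\}$ and $I_\fin=\{b_1,\dots,b_k\}$. Each $V_i$ is a clique, so the two rules agree.

An independent set of size $k$ that contains some $a_i$ contains $a_k$ and no $b_j$. One that contains some $b_i$ contains $b_1$ and no $a_j$. Sets of these two kinds differ in both $V_1$ and $V_k$. So every reconfiguration sequence passes through a set of neither kind, which corresponds to a $k$-clique of $F$. Conversely, given a $k$-clique, we move the tokens $1,\dots,k$ in this order to copies of its vertices, and then in the same order to $b_1,\dots,b_k$.
\end{proof}

\subsection{Partitioned Token Sliding and Dominating Set}\label{sec:hard-ds}
We confine tokens in dominating sets with the guardian vertices of \cite{BGS}. Given disjoint sets $V_1,\dots,V_k$, \emph{adding guardians} means adding, for each $i$, two new vertices with neighborhood $V_i$. To dominate them, we need a token on $V_i$ or a token on each of the two. So every dominating set of size $k$ consists of one vertex from each $V_i$.

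\begin{theorem}\label{thm:sliding}
For every fixed $k\geq2$, an instance of \SR\ can be transformed in time $2^{2s/k}|M|^{O(1)}$ into equivalent instances of \textsc{Partitioned TS-}\ISR\ and of \textsc{TS-}\DSR, each with $k$ tokens and $O(2^{s/k}|M|^2)$ vertices.
\end{theorem}

\begin{proof}
Let $d=\lceil s/k\rceil$. After adding unused bits, the memory consists of $k$ rows from $\{0,1\}^d$. The labels are now the states and the transitions of $M$. In the bipartite graph $L$, each transition is adjacent to its two states.

\subparagraph*{Token gadgets.}
Let $V_i$ consist of all triples $(i,\lambda,x)$ with $\lambda$ a label and $x\in\{0,1\}^d$. Consider a vertex $(i,\tau,x)$ with $\tau=(p,(q,a),(q',a'))$. If bit $p$ belongs to row $i$, let $x^q$ and $x^{q'}$ arise from $x$ by setting this bit to $a$ and to $a'$, respectively. Otherwise, let $x^q=x^{q'}=x$. We join $(i,\tau,x)$ to $(i,q,x^q)$ and to $(i,q',x^{q'})$. There are no other edges inside $V_i$.

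A set is \emph{consistent} if it consists of one vertex from each $V_i$ and its labels are pairwise equal or adjacent in $L$. For a configuration $\gamma$ with state $q$ and rows $x_1,\dots,x_k$, let $I(\gamma)=\{(i,q,x_i):i\in[1,k]\}$.

\begin{claim}
Two configurations $\gamma,\gamma'$ are connected in $\Gamma(M)$ if and only if $I(\gamma)$ can be reconfigured to $I(\gamma')$ through consistent sets, by slides inside the sets $V_i$.
\end{claim}
\begin{proof}
To follow an edge of $\Gamma(M)$ given by a transition $\tau$ between $q$ and $q'$, we slide all tokens from label $q$ to label $\tau$ without changing their vectors. We then slide all tokens to label $q'$.

For the converse, call a state $q$ an \emph{anchor} of a consistent set $I$ if all labels of $I$ are equal or adjacent to $q$. Since $L$ is bipartite, every consistent set has an anchor. For an anchor $q$, let $\gamma(I,q)$ be the configuration with state $q$ whose $i$th row is $x$ if $(i,q,x)\in I$, and $x^q$ if $(i,\tau,x)\in I$.

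If $I$ has two anchors $q$ and $q'$, then all its labels are the same transition $\tau$, and $\tau$ joins $\gamma(I,q)$ to $\gamma(I,q')$. So the component of $\gamma(I,q)$ depends only on $I$. A slide from $I$ to $I'$ moves a token between vertices $(i,\tau,x)$ and $(i,q,x^q)$. Then $q$ is an anchor of both sets, and $\gamma(I,q)=\gamma(I',q)$. Hence the component never changes.
\end{proof}

We use $I(\gamma_\init)$ and $I(\gamma_\fin)$ as the initial and final sets. It remains to make the solutions coincide with the consistent sets.

\subparagraph*{Independent sets.}
The token sets are $V_1,\dots,V_k$. We join two vertices in different token sets if their labels are neither equal nor adjacent in $L$.

\subparagraph*{Dominating sets.}
Here we instead add all edges between different sets $V_i$, and we add guardians. For all $i<j$ and all labels $\lambda,\mu$ that are neither equal nor adjacent in $L$, we add a checking vertex. It is adjacent to the vertices of $V_i$ whose label is not $\lambda$, and to the vertices of $V_j$ whose label is not $\mu$. A set with one vertex in each $V_i$ dominates the guardians and all sets $V_i$. It dominates all checking vertices if and only if it is consistent. Because of the guardians, no token can leave its set $V_i$.

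Both graphs have at most $k2^d|M|+k^2|M|^2+2k$ vertices, and each adjacency can be decided in time $|M|^{O(1)}$.
\end{proof}

For token jumping, we use the same idea as in Lemma~\ref{lem:clique}.

\begin{lemma}
For fixed $k\geq2$, deciding whether a graph $F$ on $n\geq1$ vertices has a dominating set of size at most $k$ reduces in time $O(n^2)$ to \textsc{TJ-}\DSR\ with $k$ tokens and $O(n)$ vertices.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_k,Z$ be copies of $V(F)$. Set $V_1=X_1+b$, $V_k=X_k+a$ for new vertices $a,b$, and $V_i=X_i$ for the other $i$. We make each $V_i$ a clique and add guardians. The copy of $v$ in $Z$ is adjacent to $a$, to $b$, and to the copies of the vertices of $N_F[v]$ in all $X_i$. One further vertex has neighborhood $X_1\cup X_k$.

Consider a set with one vertex in each $V_i$. If it contains both $a$ and $b$, it is not dominating. If it contains exactly one of them, it is dominating. If it contains neither, it is dominating exactly when the corresponding vertices dominate $F$. We choose any initial dominating set containing $a$ and any final one containing $b$. Dominating sets of these two kinds differ in both $V_1$ and $V_k$, so a reconfiguration sequence yields a dominating set of $F$. Conversely, suppose that $v_1,\dots,v_k$ dominate $F$, with repetitions allowed. We move the tokens $1,\dots,k$ in this order to the copies of $v_1,\dots,v_k$, and then in the same order to their final positions.
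\end{proof}

\section{Equivalences between the Running Times}\label{sec:equivalences}
We now combine the reductions of Section~\ref{sec:hardness} with a reduction in the opposite direction. The latter follows the proof of membership in XL from \cite{BGS}, while counting the bits of memory exactly.

\begin{proof}[Proof of Theorem~\ref{thm:equivalences}]
Statement 6 implies statements 2--5, by taking $k$ large enough.

Suppose that statement 2 or 3 holds. We may assume that $\varepsilon\leq1$, so that $k-1-\varepsilon\geq2$. We apply Theorem~\ref{thm:simulation} and then the given algorithm. This solves \SR\ in time
\[
n_0^{k-1-\varepsilon}|M|^{O(1)}=2^{(1-\varepsilon/(k-1))s+O(\sqrt s)}|M|^{O(1)}.
\]
So statement 1 holds with $\delta=\varepsilon/k$. In the same way, Theorem~\ref{thm:sliding} shows that each of statements 4 and 5 implies statement 1.

It remains to derive statement 6 from statement 1. Given an instance of one of the four problems, we build a machine whose memory consists of $k$ registers of $\lceil\log n\rceil$ bits. Each register holds the position of a token. The machine has a main state $q_0$, and a \emph{move gadget} for every register $i$ and every pair $(u,v)$ of distinct vertices such that the rule allows a token to move from $u$ to $v$.

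\subparagraph*{Conditions for a move.}
For independent sets, we require for each $j\neq i$ that register $j$ holds a vertex outside $N[\{u,v\}]$. For dominating sets, we require for each $j\neq i$ that register $j$ holds a vertex outside $\{u,v\}$. We also require for each $z\notin N[u]\cap N[v]$ that some register $j\neq i$ holds a vertex of $N[z]$.

Suppose that the registers hold a solution of size $k$, with $u$ or $v$ in register $i$. Then these conditions hold if and only if exchanging $u$ and $v$ in register $i$ gives a solution of size $k$ again. There are $m\leq n+k$ conditions. Each has the form `some register $j\in J$ holds a vertex $w\in W$', for suitable sets $J$ and $W$.

\subparagraph*{Move gadgets.}
The gadget has new states $r_1,\dots,r_m$, and we set $r_0=q_0$. For the $t$th condition and all its pairs $(j,w)\in J\times W$, we add a block transition between $r_{t-1}$ and $r_t$. It requires register $j$ to hold $w$ and leaves the memory unchanged. A last block transition goes from $r_m$ to $q_0$ and changes register $i$ from $u$ to $v$.

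Only this last transition changes the memory. So the gadget connects two different configurations with state $q_0$ exactly when they satisfy all conditions and differ by exchanging $u$ and $v$ in register $i$. Hence the instance is a yes-instance if and only if, with state $q_0$ at both ends, a fixed ordering of the initial set is connected to one of the $k!$ orderings of the final set.

\subparagraph*{Running time.}
For fixed $k$, there are $O(n^2)$ gadgets with $O(n^2)$ block transitions each. So $|M|=O(n^5)$, while $2^s=O(n^k)$. We run the algorithm of statement 1 for each ordering, repeating it a constant number of times to reduce the error probability. This takes time $O(n^{(1-\delta)k+c})$, for a constant $c$ that does not depend on $k$. For $k\geq2c/\delta$, this is $O(n^{(1-\delta/2)k})$.
\end{proof}

The graphs of Theorem~\ref{thm:simulation} have independence number $k$. So statements 2 and 3 remain equivalent to the others if we restrict them to maximum independent sets.

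\section{Conclusion}
For independent sets under token jumping, the XL-completeness has an exact quantitative form. With $k\geq5$ tokens, one can simulate $(k-1-o(1))\log n$ bits of memory, and one can decide reachability in time $n^{k-1+o(1)}$. A smaller exponent for a single such $k$ would speed up all symmetric computations with bounded memory. For partitioned token sliding, the same holds with $k$ in place of $k-1$.

Our results leave a gap of a factor $n$ for ordinary token sliding. The algorithm of Theorem~\ref{thm:tj} does not apply, because two independent sets with a common face need not be connected by slides. The reduction of Theorem~\ref{thm:sliding} does not apply either, because tokens could slide from one token set into another.

\begin{problem}
Can \textsc{TS-}\ISR\ with $k$ tokens be solved in time $n^{k-1+o(1)}$ for all sufficiently large $k$?
\end{problem}

We also do not know whether the running time of Theorem~\ref{thm:algorithm} can be achieved deterministically, or whether the term $\frac1{4(k-1)}$ for sliding dominating sets can be removed.

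\end{document}
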